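\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\PSu}{\mathcal{PS}^{(1)}}
\newcommand{\PSd}{\mathcal{PS}^{(2)}}
\newcommand{\ul}{u_{\lambda}}
\newcommand{\hl}{h_{\lambda}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Finite vs infinite derivative loss for abstract wave equations, one oscillation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Ghisi and M.~Gobbino found a balance between the blow-up rates of $c'$ and $c''$ at $t=0$ under which the equation $u''+c(t)Au=0$ loses only finitely many derivatives. They also showed that, beyond this threshold, the generic coefficient produces an infinite loss. We give short and elementary proofs of both results, under the original assumptions.

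The two proofs rest on the same observation. Between the $k$-th zero of a Fourier component and the next one, the relative gain of energy is bounded by an explicit function of $k$, and a gain of the same form can be forced by a local perturbation of an arbitrary coefficient. Summing over $k$ takes the place of corrected energies in the first result, and of explicit resonant solutions in the second.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L90 (34C10, 35B30, 35B65).

\bigskip
\noindent{\bf Key words:} wave equation, derivative loss, adiabatic invariant, Sturm comparison theorem, Baire category.
\end{abstract}

\section{Introduction}

Throughout this note $A$ is a nonnegative self-adjoint operator in a real Hilbert space $H$. The object of study is the Cauchy problem
\begin{equation}
u''(t)+c(t)Au(t)=0,\qquad u(0)=u_{0},\qquad u'(0)=u_{1}
\label{eqn:main}
\end{equation}
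on an interval $[0,T_{0}]$, where the coefficient $c$, called the propagation speed, satisfies
\begin{equation}
0<\mu_{1}\leq c(t)\leq\mu_{2}\qquad\forall t\in(0,T_{0}].
\label{hp:sh}
\end{equation}
In a spectral representation $A$ acts as multiplication by $\lambda^{2}$, with $\lambda\geq 0$. The solution to (\ref{eqn:main}) is defined componentwise, by solving
\begin{equation}
\ul''(t)+\lambda^{2}c(t)\ul(t)=0.
\label{eqn:ode}
\end{equation}

\step{Regularity of solutions}

For $\beta\in\re$ we endow $D(A^{\beta})$ with the norm $\|x\|_{\beta}:=\|(I+A)^{\beta}x\|$, taking the completion when $\beta<0$.

\begin{defn}[Derivative loss]\label{defn:loss}
\mbox{}
\begin{itemize}
\item Problem (\ref{eqn:main}) has a \emph{finite derivative loss} if there are $\delta,M>0$ with the following property. For all $\beta\in\re$, data in $D(A^{\beta+1/2})\times D(A^{\beta})$ generate a solution in $C^{0}([0,T_{0}],D(A^{\beta-\delta+1/2}))\cap C^{1}([0,T_{0}],D(A^{\beta-\delta}))$, and
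\[
\|u'(t)\|_{\beta-\delta}^{2}+\|A^{1/2}u(t)\|_{\beta-\delta}^{2}\leq
M\left(\|u_{1}\|_{\beta}^{2}+\|A^{1/2}u_{0}\|_{\beta}^{2}\right)
\qquad\forall t\in[0,T_{0}].
\]
\item It has an \emph{infinite derivative loss} if, for some solution, the pair $(u(t),u'(t))$ lies in $D(A^{\beta+1/2})\times D(A^{\beta})$ for every $\beta\in\re$ when $t=0$, and for no $\beta\in\re$ when $t\in(0,T_{0}]$.
\end{itemize}
\end{defn}

In~\cite{gg:main} the estimate is written with powers of $A$ in place of powers of $I+A$. When $A$ has a bounded inverse, our proof gives that version as well. For general $A$ it has to be read as above, since otherwise low frequencies can violate it already at $t=0$.

\step{Propagation speeds with a singularity at the initial time}

It has been known since the work of F.~Colombini, E.~De~Giorgi and S.~Spagnolo~\cite{dgcs} that fast oscillations of $c$ can destroy the regularity of solutions. Suppose that the oscillations accumulate only at $t=0$. T.~Yamazaki~\cite{yamazaki} showed that nothing is lost if $tc'(t)$ and $t^{2}c''(t)$ are bounded. Two weaker sets of conditions were then found to give a finite loss.

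\begin{thmbibl}[{see~\cite[Theorem~1]{cdk}}]\label{thm:A}
If $c\in C^{1}((0,T_{0}])$ satisfies (\ref{hp:sh}) and $tc'(t)$ is bounded, then the derivative loss in (\ref{eqn:main}) is finite.
\end{thmbibl}

\begin{thmbibl}[{see~\cite[Theorem~1.1]{cdr}}]\label{thm:B}
The same conclusion holds if $T_{0}<1$, $c\in C^{2}((0,T_{0}])$ satisfies (\ref{hp:sh}), and both $tc'(t)/|\log t|$ and $t^{2}c''(t)/|\log t|^{2}$ are bounded.
\end{thmbibl}

M.~Ghisi and M.~Gobbino~\cite{gg:main} placed these two statements at the ends of a single scale of conditions, and proved that the scale is sharp. Their results are Theorems~\ref{thm:finite} and~\ref{thm:infinite} below.

\step{The known proofs}

The upper bound in~\cite{gg:main} uses three energies in three time regions that depend on $\lambda$. The last energy is the corrected one of S.~Tarama~\cite{tarama}, which must be shown to be equivalent to the standard one. The same correction is used for space-dependent coefficients in~\cite{chen-reissig}. The recent paper~\cite{gg:fifty} recasts arguments of this type in variational form. Corrected energies are built there from a smooth approximation of the coefficient, and a splitting into regions corresponds to a competitor in a minimum problem.

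The counterexamples in~\cite{gg:main} take more work. One first proves that coefficients which are constant near the origin are dense. An explicit trigonometric perturbation with variable amplitude is inserted in the constant part, and its derivatives are estimated term by term. Finally, its parameters are tuned, separately for the two theorems, so as to meet up to five limit conditions.

\step{Our contribution}

The theorems in this note are those of~\cite{gg:main}, and our contribution is the proofs. The upper bound uses a single energy, with no correction term, no approximation of the coefficient, and no splitting times to be chosen. The counterexamples need neither a dense class of special coefficients nor explicit solutions, and one construction covers both optimality results. Only textbook tools are used: the spectral theorem, Gronwall's lemma, Sturm's comparison theorem and Baire's theorem.

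\step{Overview of the technique}

In the variable $s=\lambda t$, equation (\ref{eqn:ode}) reads $v''+m(s)v=0$. If $p:=m^{-1/2}$, the adiabatic invariant $E:=pv'^{2}+v^{2}/p$ satisfies $E'=p'(vv')'$. We integrate this identity \emph{between two consecutive zeros} $s_{k}$ and $s_{k+1}$ of $v$, so that integration by parts leaves no boundary term:
\[
E(s_{k+1})-E(s_{k})=\int_{s_{k}}^{s_{k+1}}p'\,(vv')'\,ds=-\int_{s_{k}}^{s_{k+1}}p''\,vv'\,ds.
\]
The three members are controlled by the assumptions on $c$, $c'$ and $c''$, respectively. We keep the smallest of the three bounds and sum over $k$. The three regions of~\cite{gg:main} survive only as the three branches of a minimum in an elementary integral.

For the converse we start from \emph{any} admissible coefficient, and from a solution $v$ that does not decay. We multiply $v$ by $e^{g}$, where $g$ is a smooth staircase with one step between each pair of consecutive zeros. The product solves an equation of the same type. Since $g$ is constant near the zeros of $v$, the coefficient changes by an amount of the order of the height of the step. The heights are dictated by the same minimum as before.

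Several ingredients come from earlier work. The identity for $E'$ is classical. It appears in this form in~\cite[Section~3]{gg:fifty}, where the boundary term $p'vv'$ is kept as a correction to the energy, in the spirit of~\cite{tarama}. Comparing a solution at successive zeros or extrema is a standard device of oscillation theory, as in the Sonin--P\'olya theorem. Modulating a known solution and reading off the new coefficient goes back to~\cite{vnw}, and to~\cite{dgcs} for wave equations. Explicit resonant perturbations of a smooth nonconstant coefficient appear in~\cite{gg:critical}, and amplitudes that change at the zeros of a sine appear in~\cite{gg:optimal}. The Baire argument is adapted from~\cite{gg:residual,gg:critical,gg:main}, and the contraction towards a constant that makes room for the perturbation is taken from~\cite{gg:main}.

\step{Structure of the paper}

Section~\ref{sec:statements} contains the statements. The upper bound is proved in Section~\ref{sec:finite}, and its optimality in Section~\ref{sec:counter}.

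\section{Statements}\label{sec:statements}

From now on $\omega,\psi:(0,T_{0}]\to(0,+\infty)$ are nonincreasing functions, and we consider the conditions
\begin{align}
|c'(t)|&\leq\frac{\omega(t)}{t} &&\forall t\in(0,T_{0}],\label{hp:c1}\\
|c''(t)|&\leq\frac{\omega(t)^{2}}{t^{2}}\,e^{\psi(t)} &&\forall t\in(0,T_{0}].\label{hp:c2}
\end{align}
The letter $C$ stands for positive constants that \emph{depend only on $\mu_{1}$ and $\mu_{2}$}, and may change at each occurrence.

\subsection{Well-posedness with finite derivative loss}

\begin{thm}[{Finite loss, \cite[Theorem~2.1]{gg:main}}]\label{thm:finite}
Suppose that $T_{0}\in(0,1)$ and that, for some constant $K_{0}$,
\begin{equation}
\omega(t)(1+\psi(t))\leq K_{0}|\log t|\qquad\forall t\in(0,T_{0}].
\label{hp:balance}
\end{equation}
If $c\in C^{2}((0,T_{0}])$ satisfies (\ref{hp:sh}), (\ref{hp:c1}) and (\ref{hp:c2}), then (\ref{eqn:main}) has a finite derivative loss.
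\end{thm}

The theorem follows from the next estimate, which does not require (\ref{hp:balance}).

\begin{prop}[Growth of components]\label{prop:upper}
If $c\in C^{2}((0,T_{0}])$ satisfies (\ref{hp:sh}), (\ref{hp:c1}) and (\ref{hp:c2}), and $\lambda\geq 1/T_{0}$, then for every solution to (\ref{eqn:ode}) and every $t\in[0,T_{0}]$
\[
\ul'(t)^{2}+\lambda^{2}\ul(t)^{2}\leq
C\left(\ul'(0)^{2}+\lambda^{2}\ul(0)^{2}\right)
\exp\Big(C\,\omega(1/\lambda)\big(1+\psi(1/\lambda)\big)\Big).
\]
\end{prop}

\subsection{Infinite derivative loss}

Here $T_{0}>0$ is arbitrary, and $0<\mu_{1}<\mu_{2}$.

\begin{defn}[Classes of propagation speeds]\label{defn:ps}
The space $\PSu$ consists of all $c\in C^{0}([0,T_{0}])\cap C^{1}((0,T_{0}])$ satisfying (\ref{hp:sh}) and (\ref{hp:c1}), with the distance
\[
d_{1}(c_{1},c_{2}):=\sup_{0<t<T_{0}}|c_{1}(t)-c_{2}(t)|+
\sup_{0<t<T_{0}}\frac{t^{2}}{\omega(t)}|c_{1}'(t)-c_{2}'(t)|.
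\]
The space $\PSd$ consists of all $c\in\PSu\cap C^{2}((0,T_{0}])$ satisfying (\ref{hp:c2}), with the distance
\[
d_{2}(c_{1},c_{2}):=d_{1}(c_{1},c_{2})+
\sup_{0<t<T_{0}}\frac{t^{3}e^{-\psi(t)}}{\omega(t)^{2}}|c_{1}''(t)-c_{2}''(t)|.
\]
\end{defn}

\begin{rmk}[Metric properties]\label{rmk:metric}
Both spaces are convex, their distances come from norms, and their diameters are at most $D:=\mu_{2}-\mu_{1}+4T_{0}$. They are also complete. Indeed, a Cauchy sequence converges uniformly in $[0,T_{0}]$, the relevant derivatives converge locally uniformly in $(0,T_{0}]$, and one can pass to the pointwise limit both in the constraints and in the Cauchy condition. Residual subsets are therefore dense, by Baire's theorem.
\end{rmk}

\begin{thm}[{Infinite loss, \cite[Theorems~2.9 and~2.10]{gg:main}}]\label{thm:infinite}
Suppose that $Ae_{n}=\lambda_{n}^{2}e_{n}$ for an orthonormal sequence $\{e_{n}\}$ and an unbounded sequence $\{\lambda_{n}\}$ of positive numbers. Then the coefficients for which (\ref{eqn:main}) has an infinite derivative loss form a residual set
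\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item in $\PSu$, provided that $\omega(t)\to+\infty$ as $t\to 0^{+}$;
\item in $\PSd$, provided that
\begin{equation}
\lim_{t\to 0^{+}}\omega(t)=+\infty
\qquad\mbox{and}\qquad
\lim_{t\to 0^{+}}\frac{\omega(t)\psi(t)}{|\log t|}=+\infty.
\label{hp:super}
\end{equation}
\end{enumerate}
\end{thm}

\section{Finite derivative loss}\label{sec:finite}

\subsection{Zeros and energy of the rescaled equation}\label{sec:prelim}

This subsection serves for both theorems. It only requires that $c\in C^{1}((0,T_{0}])$ satisfies (\ref{hp:sh}). Given $\lambda>0$ and a nontrivial solution to (\ref{eqn:ode}), we set
\[
L:=\lambda T_{0},\qquad m(s):=c(s/\lambda),\qquad v(s):=\ul(s/\lambda).
\]
Then $v''+mv=0$ in $(0,L]$, and $\ul'(t)^{2}+\lambda^{2}\ul(t)^{2}=\lambda^{2}(v'(s)^{2}+v(s)^{2})$ for $s=\lambda t$. Since $(v'^{2}+v^{2})'=2(1-m)vv'$, Gronwall's lemma gives
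\begin{equation}
v'(s)^{2}+v(s)^{2}\leq e^{(1+\mu_{2})|s-r|}\left(v'(r)^{2}+v(r)^{2}\right)
\qquad\forall r,s\in[0,L].
\label{est:gronwall}
\end{equation}

By Sturm's comparison theorem~\cite[Chapter~XI]{hartman}, distinct zeros of $v$ in $(0,L]$ are at least $\pi/\sqrt{\mu_{2}}$ apart, and every closed subinterval of length $\pi/\sqrt{\mu_{1}}$ contains a zero. Let $s_{1}<s_{2}<\cdots$ be the finitely many zeros of $v$ in $[1,L]$, if there are any. They cut $[0,L]$ into intervals of length at most $C$, and
\begin{equation}
k/C\leq s_{k}\leq Ck.
\label{est:zeros}
\end{equation}

Finally, in $(0,L]$ we set
\[
p:=m^{-1/2},\qquad E:=p\,v'^{2}+v^{2}/p.
\]
The ratio between $E$ and $v'^{2}+v^{2}$ lies in $[1/C,C]$. Since $p^{-2}=m$, we find that
\begin{equation}
E'=p'\left(v'^{2}-mv^{2}\right)+2pv'(v''+mv)=p'\left(v'^{2}-mv^{2}\right)=p'\,(vv')'.
\label{eqn:identity}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:upper}}

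Let $\Omega:=\omega(1/\lambda)$ and $\Psi:=\psi(1/\lambda)$, and consider the nonincreasing function
\begin{equation}
\gamma(x):=\min\left\{1,\ \frac{\Omega}{x},\ \frac{\Omega^{2}e^{\Psi}}{x^{2}}\right\}
\qquad\forall x>0.
\label{defn:gamma}
\end{equation}

\step{The gain in one oscillation}

As $\omega$ and $\psi$ are nonincreasing, for $s\in[1,L]$ we have $|m'(s)|\leq\Omega/s$ and $|m''(s)|\leq\Omega^{2}e^{\Psi}/s^{2}$. By (\ref{est:zeros}), in $[s_{k},s_{k+1}]$ this gives
\[
|p'|\leq C|m'|\leq C\,\frac{\Omega}{k},
\qquad\quad
|p''|\leq C\left(|m''|+|m'|^{2}\right)\leq C\,\frac{\Omega^{2}e^{\Psi}}{k^{2}}.
\]
This interval has length at most $C$. Hence, by (\ref{est:gronwall}), the functions $E$, $|vv'|$ and $|(vv')'|=|v'^{2}-mv^{2}|$ are all bounded there by $CE(s_{k})$. Since $v$ vanishes at both endpoints, (\ref{eqn:identity}) yields
\[
E(s_{k+1})-E(s_{k})=\int_{s_{k}}^{s_{k+1}}p'\,(vv')'\,ds=-\int_{s_{k}}^{s_{k+1}}p''\,vv'\,ds.
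\]
The three members are at most $CE(s_{k})$ times $1$, $\Omega/k$ and $\Omega^{2}e^{\Psi}/k^{2}$, respectively. Therefore
\begin{equation}
E(s_{k+1})\leq\big(1+C\gamma(k)\big)E(s_{k})\leq e^{C\gamma(k)}E(s_{k}).
\label{est:gain}
\end{equation}

\step{Sum of the gains}

By the monotonicity of $\gamma$,
\[
\sum_{k=1}^{\infty}\gamma(k)\leq\int_{0}^{\infty}\gamma(x)\,dx=
\int_{0}^{\Omega}dx+\int_{\Omega}^{\Omega e^{\Psi}}\frac{\Omega}{x}\,dx+
\int_{\Omega e^{\Psi}}^{\infty}\frac{\Omega^{2}e^{\Psi}}{x^{2}}\,dx=\Omega(2+\Psi).
\]
Thus (\ref{est:gain}) gives $E(s_{k})\leq e^{C\Omega(1+\Psi)}E(s_{1})$ for every zero $s_{k}$. Now $s_{1}\leq C$, and every point of $[0,L]$ is within distance $C$ of the origin or of some $s_{k}$. The conclusion follows from (\ref{est:gronwall}).\qed

\subsection{Proof of Theorem~\ref{thm:finite}}

If $\lambda\geq 1/T_{0}$, then (\ref{hp:balance}) bounds the exponential in Proposition~\ref{prop:upper} by $\lambda^{CK_{0}}$. If $0<\lambda<1/T_{0}$, then $L<1$ and (\ref{est:gronwall}) suffices. If $\lambda=0$, then $\ul'$ is constant. So there are $M,\delta>0$, depending only on $\mu_{1}$, $\mu_{2}$ and $K_{0}$, such that
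\[
\ul'(t)^{2}+\lambda^{2}\ul(t)^{2}\leq M(1+\lambda^{2})^{2\delta}\left(\ul'(0)^{2}+\lambda^{2}\ul(0)^{2}\right)
\qquad\forall\lambda\geq 0,\quad\forall t\in[0,T_{0}].
\]
Multiplying by $(1+\lambda^{2})^{2(\beta-\delta)}$ and integrating in the spectral representation, we obtain the estimate of Definition~\ref{defn:loss}. If $A$ has a bounded inverse, then $(1+\lambda^{2})/\lambda^{2}$ is bounded on the spectrum, and multiplying instead by $\lambda^{4(\beta-\delta)}$ gives the version with powers of $A$.

By dominated convergence, $u'$ and $A^{1/2}u$ are continuous with values in $D(A^{\beta-\delta})$. Since $u(t)=u_{0}+\int_{0}^{t}u'(\tau)\,d\tau$, the required regularity follows.\qed

\section{Counterexamples}\label{sec:counter}

For $c\in C^{0}([0,T_{0}])$ and $\lambda>0$, let $G(c,\lambda)$ be the Euclidean operator norm of the linear map
\[
\big(\lambda\ul(0),\ul'(0)\big)\longmapsto\big(\lambda\ul(T_{0}),\ul'(T_{0})\big)
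\]
defined by (\ref{eqn:ode}). The Wronskian of two solutions is constant, so this map has determinant~$1$, and hence $G(c,\lambda)\geq 1$. For fixed $\lambda$, Gronwall's lemma shows that $G(c,\lambda)$ is continuous with respect to uniform convergence of $c$.

\subsection{Amplification of a given solution}

\begin{prop}[Small perturbations with superpolynomial growth]\label{prop:lower}
Assume (\ref{hp:super}), and let $c\in\PSu$ and $\eta\in(0,1]$. Then for all large $\lambda$ there exists $\hl\in C^{2}([0,T_{0}])$ such that, for every $t\in(0,T_{0}]$,
\begin{equation}
|\hl(t)|\leq C_{0}\eta,\qquad
|\hl'(t)|\leq C_{0}\eta\,\frac{\omega(t)}{t},\qquad
|\hl''(t)|\leq C_{0}\eta\,\frac{\omega(t)^{2}}{t^{2}}\,e^{\psi(t)},
\label{th:h}
\end{equation}
where $C_{0}$ depends only on $\mu_{1}$ and $\mu_{2}$, and such that
\begin{equation}
\lim_{\lambda\to+\infty}\frac{\log G(c+\hl,\lambda)}{\log\lambda}=+\infty.
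\label{th:growth}
\end{equation}
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:prelim}. Since $G(c,\lambda)\geq 1$, the equation $v''+mv=0$ has a solution with
\begin{equation}
v'(0)^{2}+v(0)^{2}=1\leq v'(L)^{2}+v(L)^{2}.
\label{eqn:nodecay}
\end{equation}
Let $N:=\lfloor\lambda^{1/3}\rfloor$. For large $\lambda$ we have $\sqrt{\lambda}<L$, and by Sturm's theorem the zeros $s_{1},\ldots,s_{N+1}$ of $v$ exist and lie in $[1,\sqrt{\lambda}\,]$. We define $\gamma$ by (\ref{defn:gamma}), this time with
\[
\Omega:=\omega(\lambda^{-1/2}),\qquad\Psi:=\psi(\lambda^{-1/2}),
\]
and we set $\ep_{k}:=\eta\,\gamma(k)\in(0,1]$ for $k=1,\ldots,N$.

\step{A window in each oscillation}

In $(s_{k},s_{k+1})$ the function $z:=v'/v$ solves $z'=-m-z^{2}$. Hence it is of class $C^{2}$, and it decreases from $+\infty$ to $-\infty$. Let $\sigma_{k}$ be its zero. As long as $|z|\leq 1$ we have $|z'|\leq 1+\mu_{2}$, so $z$ needs a time at least $\ell:=1/(1+\mu_{2})$ to go from $0$ to $-1$. It follows that $J_{k}:=[\sigma_{k},\sigma_{k}+\ell]$ is contained in $(s_{k},s_{k+1})$, and that
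\begin{equation}
|z|\leq 1,\qquad|z'|\leq C,\qquad|z''|=|m'+2zz'|\leq|m'|+C\qquad\mbox{in }J_{k}.
\label{est:z}
\end{equation}

\step{Definition of the perturbation}

Fix $\theta\in C^{\infty}(\re)$, depending only on $\ell$, with $\theta=0$ in $(-\infty,0]$ and $\theta=1$ in $[\ell,+\infty)$. Set
\[
g(s):=\sum_{k=1}^{N}\ep_{k}\,\theta(s-\sigma_{k}),\qquad w:=e^{g}v.
\]
Then $w''=e^{g}\big(v''+2g'v'+(g''+g'^{2})v\big)$, which means that
\begin{equation}
w''+(m+f)w=0,\qquad\mbox{where}\quad f:=-g''-g'^{2}-2g'z
\label{defn:f}
\end{equation}
in the windows $J_{k}$, and $f:=0$ elsewhere. The function $f$ is of class $C^{2}$, because $g'$ is smooth and vanishes outside the windows, while $z$ is of class $C^{2}$ in a neighborhood of each of them. We define $\hl(t):=f(\lambda t)$.

\step{Size of the perturbation}

In $J_{k}$ the derivatives of $g$ of order one to four are bounded by $C\ep_{k}$. Since $\ep_{k}\leq 1$, from (\ref{est:z}) and (\ref{defn:f}) we obtain
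\[
|f|+|f'|\leq C\ep_{k},\qquad|f''|\leq C\ep_{k}+C\ep_{k}|m'|\qquad\mbox{in }J_{k}.
\]
If $s=\lambda t\in J_{k}$, then $s\leq Ck$ by (\ref{est:zeros}). Moreover $t\leq\lambda^{-1/2}$, so that $\Omega\leq\omega(t)$ and $\Psi\leq\psi(t)$. The three entries of the minimum (\ref{defn:gamma}) thus give
\[
\ep_{k}\leq\eta,\qquad
\ep_{k}\leq C\eta\,\frac{\omega(t)}{s},\qquad
\ep_{k}\leq C\eta\,\frac{\omega(t)^{2}}{s^{2}}\,e^{\psi(t)}.
\]
We use the first bound for $f$, the second for $f'$, and the third for the first term in the estimate of $f''$. For the remaining term, the second bound and $|m'(s)|\leq\omega(t)/s$ give $\ep_{k}|m'(s)|\leq C\eta\,\omega(t)^{2}/s^{2}$. Since $\hl^{(j)}(t)=\lambda^{j}f^{(j)}(s)$ and $\lambda/s=1/t$, this proves (\ref{th:h}).

\step{Growth of the new solution}

We have $w=v$ near $s=0$, and $w=e^{\ep_{1}+\cdots+\ep_{N}}v$ near $s=L$. By (\ref{eqn:nodecay}) and (\ref{defn:f}), and because $\gamma$ is nonincreasing and at most $1$,
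\[
\log G(c+\hl,\lambda)\geq\eta\sum_{k=1}^{N}\gamma(k)\geq
\eta\left(\int_{0}^{\lambda^{1/3}}\gamma(x)\,dx-1\right).
\]
If $\Omega\geq\lambda^{1/6}$, then $\gamma=1$ in $(0,\lambda^{1/6}]$. Otherwise the interval from $\Omega$ to $\Omega\min\{e^{\Psi},\lambda^{1/6}\}$, where $\gamma(x)=\Omega/x$, lies in the domain of integration. In both cases
\[
\int_{0}^{\lambda^{1/3}}\gamma(x)\,dx\geq
\min\left\{\lambda^{1/6},\ \Omega\Psi,\ \frac{\Omega}{6}\log\lambda\right\}.
\]
By (\ref{hp:super}) with $t=\lambda^{-1/2}$, each of these three quantities, divided by $\log\lambda$, tends to $+\infty$. This proves (\ref{th:growth}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:infinite}}

Let $X$ denote $\PSu$ in case~(1), and $\PSd$ in case~(2). In case~(1) we are free to choose $\psi(t):=1+\log(T_{0}/t)$, so that (\ref{hp:super}) holds in both cases. Passing to a subsequence, we may assume that $2\leq\lambda_{n}\to+\infty$. For every integer $j\geq 1$ the set
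\[
U_{j}:=\left\{c\in X:\ G(c,\lambda_{n})>\lambda_{n}^{j}\ \mbox{for some }n\geq j\right\}
\]
is open in $X$. It remains to show that each $U_{j}$ is dense, and that every element of their intersection produces an infinite loss.

\step{Density}

Take $c_{0}\in X$ and $r\in(0,1)$, and set $\mu:=(\mu_{1}+\mu_{2})/2$. We apply Proposition~\ref{prop:lower} to $c:=(1-r)c_{0}+r\mu\in X$, with $\eta$ so small that
\[
C_{0}\eta\leq r\min\left\{1,(\mu_{2}-\mu_{1})/2\right\}.
\]
Then (\ref{th:h}) shows that $\mu+\hl/r\in X$. By Remark~\ref{rmk:metric}, the convex combination
\[
c+\hl=(1-r)c_{0}+r\left(\mu+\hl/r\right)
\]
belongs to $X$, and its distance from $c_{0}$ is at most $rD$. By (\ref{th:growth}) it belongs to $U_{j}$ when $\lambda=\lambda_{n}$ with $n$ large. As $r$ is arbitrary, $U_{j}$ is dense.

\step{A solution that loses infinitely many derivatives}

Suppose that $c\in U_{j}$ for all $j$. After passing to a further subsequence of eigenvectors, which depends on $c$, we have $G(c,\lambda_{n})\geq\lambda_{n}^{2n}$ for every $n$. So (\ref{eqn:ode}) with $\lambda=\lambda_{n}$ has a solution $y_{n}$ whose energy $F_{n}:=y_{n}'^{2}+\lambda_{n}^{2}y_{n}^{2}$ satisfies
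\[
F_{n}(0)=1,\qquad F_{n}(T_{0})\geq\lambda_{n}^{4n}.
\]
Identity (\ref{eqn:identity}) gives $|E'|\leq C|m'|E$. Integrating and returning to the variable $t$, we find that
\[
F_{n}(t)\geq\frac{1}{C}\exp\left(-C\int_{t}^{T_{0}}|c'(\tau)|\,d\tau\right)\lambda_{n}^{4n}
\qquad\forall t\in(0,T_{0}],
\]
where the factor in front of $\lambda_{n}^{4n}$ is positive and independent of $n$. Consider now the solution
\[
u(t):=\sum_{n=1}^{\infty}\lambda_{n}^{-n}\,y_{n}(t)\,e_{n}.
\]
The pair $(u(t),u'(t))$ lies in $D(A^{\beta+1/2})\times D(A^{\beta})$ if and only if
\[
\sum_{n=1}^{\infty}\lambda_{n}^{4\beta-2n}F_{n}(t)<+\infty.
\]
Since $\lambda_{n}\geq 2$, for every $\beta\in\re$ this series converges when $t=0$, while its terms tend to $+\infty$ when $t\in(0,T_{0}]$. Hence (\ref{eqn:main}) has an infinite derivative loss.\qed

\end{document}
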